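\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\cR{{\cal R}}
\def\cO{{\cal O}}
\def\cC{{\cal C}}
\def\la{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}

\title{Davenport--Zannier Pairs over $\Q$ beyond Unitrees: \\
the Complete List for Large Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider polynomials $A,B$ for which the degree of $A^s-B^t$ is as small as possible.
For fixed $t$ and $\deg A$, and for all sufficiently large $s$ prime to $t$, we find every
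such pair with rational coefficients: up to an affine change of variable, $A$ is $x^d-1$,
$x^d-x$ or a Chebyshev polynomial. The list remains complete over all number fields of
bounded degree. No assumption is made on the number of weighted trees with the given passport.

We also construct four new infinite series of pairs over $\Q$. They contain five examples
previously regarded as sporadic, including the pair with the passport $(9^5,5^9)$.
\end{abstract}


\section{Introduction}

Take two partitions $\alpha=(\alpha_1,\ldots,\alpha_p)$ and $\beta=(\beta_1,\ldots,\beta_q)$
of an integer $N$, such that $p+q\le N+1$ and the $p+q$ parts have no common divisor. Let $P$
and $Q$ be coprime polynomials whose roots have multiplicities $\alpha_i$ and $\beta_j$
respectively. By a theorem of Zannier \cite{Zannier}, the least possible degree of $P-Q$ is
$N+1-p-q$. The pairs which reach this value are the {\em Davenport--Zannier pairs}, or
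DZ-pairs, with the {\em passport}\/ $(\alpha,\beta)$.

Pakovich and Zvonkin \cite{PZ1} encoded DZ-pairs by weighted plane trees and found all
{\em unitrees}, the trees which are alone in their passport. The corresponding pairs are
defined over $\Q$, and the main result of \cite{PZ2} is their list. When a passport carries
several trees, some of them may still be defined over $\Q$, and the list does not say which.
We address this question for the passports $(s^{kt},t^{ks})$, from which the subject grew.

\begin{definition}[Davenport pair]
Let $s,t\ge2$ be coprime and let $k\ge1$. A {\em Davenport pair of type}\/ $(s,t,k)$ consists
of two monic, squarefree, coprime polynomials $A,B$ such that
$$
\deg A=kt,\qquad \deg B=ks,\qquad \deg(A^s-B^t)=k(st-s-t)+1 .
$$
In other words, $(A^s,B^t)$ is a DZ-pair with the passport $(s^{kt},t^{ks})$. Two pairs, or
two polynomials, are {\em equivalent}\/ if they differ by an affine change of $x$ and by
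constant factors. A pair is {\em defined over}\/ a field if some equivalent pair has its
coefficients in that field.
\end{definition}

We normalize the Chebyshev polynomials by $T_m(w+w^{-1})=w^m+w^{-m}$. Fractional powers of
polynomials are expanded at infinity. {\bf Our main result lists all Davenport pairs over $\Q$,
whether or not they come from unitrees, once $s$ is large in terms of $\deg A$.}

\begin{theorem}[The complete list]\label{th:main}
Fix $t\ge2$, $k\ge1$ and $D\ge1$, and put $d=kt$. There exists $s_0$ with the following
property. For $s\ge s_0$ prime to $t$, the Davenport pairs of type $(s,t,k)$ defined over a
number field of degree at most $D$ are, up to equivalence, exactly the following ones:
\begin{itemize}
\item[\rm 1.] $A=x^d-1$, provided that $k=1$ and $s\equiv1\pmod t$;
\item[\rm 2.] $A=x^d-x$, provided that $d-1$ divides $s$;
\item[\rm 3.] $A=T_d$, provided that $k=1$ and $s\equiv t\pm1\pmod{2t}$.
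\end{itemize}
In each case $B$ is the polynomial part of $A^{s/t}$.
\end{theorem}

Thus, for large $s$, Zannier's bound for the passport $(s^{kt},t^{ks})$ is attained over~$\Q$
if and only if either $kt-1$ divides $s$, or $k=1$ and $s\equiv 1,\,t-1$ or $t+1\pmod{2t}$.
Moreover, the size of the smallest Galois orbit outside the list tends to infinity with $s$.

The threshold $s_0$ cannot be taken independent of $t$, because of the series below.
Write $T_m(x,b)=b^{m/2}\,T_m(x/\sqrt b)\in\Z[x,b]$.

\begin{theorem}[Four new series]\label{th:series}
Let $t\ge3$ be odd, and let $s=\nu t+\eps$ with $\nu\in\{2,3\}$ and $\eps=\pm1$. Put
$$
b=-\frac{\nu(\nu-1)\,t}{t+\eps},\qquad A=T_t(x,b)+b^{(t+1)/2}.
$$
Then $A$ and the polynomial part of $A^{s/t}$ form a Davenport pair of type $(s,t,1)$ over~$\Q$.
This pair is not equivalent to any pair listed in Theorem~\ref{th:main}.
\end{theorem}

The pairs of both theorems are constructed in Sect.~\ref{sec:series}. The completeness of the
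list is proved in three steps, the first two of which rest on the estimates of
Sect.~\ref{sec:local}. Only finitely many polynomials $A$ can occur (Sect.~\ref{sec:finite}).
If one of them occurs with infinitely many exponents, then it occurs with a whole arithmetic
progression of exponents (Sect.~\ref{sec:periodic}). Finally, only three polynomials admit such
a progression (Sect.~\ref{sec:progression}). Sect.~\ref{sec:end} concludes the proof and says
what is left open.


\section{Preliminaries}

\subsection{Earlier work}

The type $(3,2,k)$ was introduced by Birch, Chowla, Hall and Schinzel \cite{BCHS} in 1965.
Davenport \cite{Davenport} proved the lower bound for the degree, and Stothers \cite{Stothers}
showed that it is attained over $\C$ for every $k$. Over $\Q$, examples are known for $k\le5$,
see \cite{BCHS,Elkies}.

Other exponents were studied by Danilov \cite{Danilov} in 1989 and by Beukers and Stewart
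\cite{BS} in 2010. The use of truncated binomial series, as in items 1 and 2 of
Theorem~\ref{th:main}, is theirs. For $s=t+1$, item 3 is the pair $(T_t,T_{t+1})$, closely
related to the Chebyshev covers of Roberts \cite{Roberts}. What we claim in
Theorem~\ref{th:main} is the completeness of the list, not the discovery of its members.

Beukers and Stewart also computed several isolated pairs over $\Q$. In \cite{PZ2} the
rationality of a number of them is derived from uniqueness or symmetry of the trees, while the
pair of type $(9,5,1)$ is left unexplained. The book \cite{APZ} gives a full account of the
combinatorial theory.

Our second step is a statement of Skolem--Mahler--Lech type for recurrences with polynomial
coefficients. The general theorems of B\'ezivin \cite{Bezivin} and Methfessel \cite{Methfessel}
on such recurrences leave an exceptional set of density zero, whereas we need a finite set.
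An analogous finiteness statement for the roots of Legendre polynomials was recently obtained by
Kadets and Mangoubi \cite{KM}; see also Deng \cite{Deng}. Their methods are $2$-adic and are not
used here.

\subsection{Truncated powers}

From now on $t$, $k$ and $d=kt$ are fixed. An integer $n$ is {\em admissible}\/ if $n=ks$ with
$s\ge1$ prime to $t$. We then always write
$$
s=n/k,\qquad \la=n/d=s/t .
$$
Admissible integers are the positive elements of $\varphi(t)$ residue classes modulo $d$, where
$\varphi$ is Euler's function. Multiplication by a unit modulo $d$ permutes these classes.

Let $A$ be a monic polynomial of degree $d$ which is not a $t$-th power, so that
$A^\la=x^n+\ldots$ is not a polynomial. Denote its polynomial part by $B_n$, and let $-\om(n)$
be the degree of the leading term of $A^\la-B_n$. Put
\begin{equation}\label{eq:W}
g_n=\frac{B_n}{A^\la},\qquad W_n=\la A'B_n-AB_n',\qquad\mbox{so that}\qquad
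g_n'=-\frac{W_n}{A^{\la+1}} .
\end{equation}
Since $g_n-1$ has degree $-n-\om(n)$, the polynomial $W_n$ is non-zero of degree $d-1-\om(n)$.
In particular, $1\le\om(n)\le d-1$.

\begin{definition}[Extremal integer]
An admissible $n$ is {\em extremal}\/ for $A$ if $\om(n)=d-1$, that is, if $W_n$ is constant.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $s\ge2$, and let $B$ be monic of degree $n=ks$. Then $(A,B)$ is a Davenport pair of type
$(s,t,k)$ if and only if $B=B_n$ and $n$ is extremal.
\end{lemma}

\paragraph{Proof.}
We have $A^s-B^t=(A^\la-B)(tx^{n(t-1)}+\ldots)$. Hence the condition on the degree says that
$A^\la-B$ has degree $1-d$. If it holds, then $W_n$ is a non-zero constant, and this forces
$A$ and $B_n$ to be squarefree and coprime. \hfill$\Box$


\section{Binomials and Chebyshev polynomials}\label{sec:series}

\subsection{The three polynomials of the list}

\begin{proposition}\label{prop:three}
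For $A=x^d-1$, $x^d-x$ and $T_d$, an admissible $n$ is extremal precisely under the
corresponding condition of Theorem~\ref{th:main}.
\end{proposition}

\paragraph{Proof.}
The binomial coefficients $\binom{\la}{i}$ do not vanish. Therefore, for $A=x^d-x^{d-e}$, the
number $\om(n)$ is the least positive integer congruent to $-n$ modulo~$e$. For $e=d$ it equals
$d-1$ when $n\equiv1\pmod d$, and this forces $k=1$. For $e=d-1$ it equals $d-1$ when $d-1$
divides $n$, that is, when $d-1$ divides $s$.

Now let $A=T_d+c$ and $x=w+w^{-1}$. Define $\gamma_i$ by $(1+cz+z^2)^\la=\sum\gamma_iz^i$.
Then $A^\la=\sum\gamma_iw^{n-id}$. Writing $n=md+r$ with $0<r<d$, we get
\begin{equation}\label{eq:cheb}
B_n=\sum_{i=0}^m\gamma_iT_{n-id},\qquad
A^\la-B_n=\gamma_{m+1}w^{r-d}-\gamma_mw^{-r}+O(w^{-d-1}).
\end{equation}
For $c=0$, the coefficient $\gamma_i$ vanishes exactly when $i$ is odd. Hence $\om(n)$ is the
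distance from $n$ to $2d\Z$. It equals $d-1$ when $n\equiv d\pm1\pmod{2d}$, which again forces
$k=1$. \hfill$\Box$

\subsection{Adding a constant}

\begin{proposition}\label{prop:constant}
Let $t\ge3$, $\nu\ge2$, $\eps=\pm1$ and $s=\nu t+\eps$. Put $a=\eps/t$, and let $c$ satisfy
\begin{equation}\label{eq:gegen}
\sum_{0\le j\le\nu/2}\frac{\nu!}{j!\,(\nu-2j)!}\cdot
\frac{c^{\,\nu-2j}}{(a+1)(a+2)\cdots(a+j)}=0 .
\end{equation}
Then $A=T_t+c$ and $B=\sum_{i<\nu}\gamma_iT_{s-it}$ form a Davenport pair of type $(s,t,1)$.
\end{proposition}

\paragraph{Proof.}
Here $\la=\nu+a$ and $\gamma_\nu=\sum_j\binom{\la}{\nu-j}\binom{\nu-j}{j}c^{\,\nu-2j}$. This is
the left-hand side of \eqref{eq:gegen} multiplied by $\binom{\la}{\nu}$, so $\gamma_\nu=0$.
In \eqref{eq:cheb} we have $(m,r)=(\nu,1)$ or $(\nu-1,t-1)$. In both cases the term in $w^{-1}$
disappears, and $A^\la-B=O(x^{1-t})$. Since $T_t+c$ is not a $t$-th power,
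Lemma~\ref{lem:criterion} applies. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:series}.}
For $\nu=2,3$, equation \eqref{eq:gegen} has the root $c=\sqrt b$, and
$b^{t/2}\bigl(T_t(x/\sqrt b)+c\bigr)$ is the polynomial $A$ of the theorem. Its coefficients
are rational because $t$ is odd. The polynomial $T_t+c$ has two critical values $c\pm2$, with a
non-zero sum. On the other hand, $x^t-1$ has a single critical value, and the distinct critical
values of $x^t-x$, like those of $T_t$, add up to zero. \hfill$\Box$

\begin{example}
After rescaling $x$ where necessary, the first members of the series are as follows.
\begin{center}
\begin{tabular}{c|c|l|l}
$(s,t)$ & $b$ & $A$ & place in \cite{PZ2} \\ \hline
$(5,3)$ & $-3$ & $x^3+9x+9$ & sporadic unitree $P$ \\
$(7,3)$ & $-3/2$ & $x^3+18x+18$ & passport $(7^3,3^7)$ \\
$(8,3)$ & $-9$ & $x^3+27x+81$ & passport $(8^3,3^8)$ \\
$(10,3)$ & $-9/2$ & $x^3+54x+162$ & passport $(10^3,3^{10})$ \\
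$(9,5)$ & $-5/2$ & $x^5+50x^3+500x+500$ & passport $(9^5,5^9)$
\end{tabular}
\end{center}
All five pairs are due to Beukers and Stewart. The last one is
$$
A=T_5(x,-10)+500,\qquad B=T_9(x,-10)+900\,T_4(x,-10).
$$
\end{example}

\begin{remark}[A Pell equation]
For $\nu=4$ and $\eps=-1$, equation \eqref{eq:gegen} is quadratic in $c^2$. The values of $c^2$
are rational when $3(2t-1)(5t-2)$ is a square. This holds for $t=(u^2+1)/2$ whenever
$6v^2-5u^2=1$. Such a $t$ is odd, so we obtain infinitely many further pairs over~$\Q$, beginning
with the type $(1059,265,1)$.
\end{remark}


\section{Estimates at one place}\label{sec:local}

In the rest of the paper $A$ is squarefree and has coefficients in a number field~$K$. For a
place $v$ of $K$, let $\C_v$ be the completed algebraic closure of $K_v$, with the absolute value
extending the standard one on $\Q$. Put $m_v=[K_v:\Q_v]/[K:\Q]$.

Let $R_v$ be the infimum of those $R$ for which $A^{1/t}=x^k+\ldots$ extends analytically to
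$\{x\in\C_v:|A(x)|\ge R\}$. At finite places we mean rigid analytic functions, and
$R\in|\C_v^*|$. Since $s$ is prime to $t$, one may replace $A^{1/t}$ with $A^\la$ in this definition.

When $R$ is small, each component of $\{|A|<R\}$ contains a single root of $A$, and $A$ has no
$t$-th root on an annulus around this root. Hence $R_v>0$. If $v$ is finite, $v\nmid t$, and $A$
is integral with squarefree reduction, then the same argument applies to all $R<1$, while the
series $A^{1/t}$ converges for $|x|>1$. At such places $R_v=1$. We put
$$
\cR(A)=\sum_vm_v\log R_v,\qquad M_n={\rm lcm}(1,2,\ldots,tn).
$$

\begin{proposition}\label{prop:local}
There is a constant $\kappa\ge1$, depending only on $d$, such that:
\begin{itemize}
\item[\rm 1.] For every admissible $n$ and every root $a$ of $A$,
$$
|B_n(a)|_v\le\kappa R_v^\la\quad(v\mid\infty),\qquad |B_n(a)|_v\le R_v^\la\quad(v\nmid\infty).
$$
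\item[\rm 2.] For every extremal $n$, with $\mu=\la+1-1/d$,
$$
|W_n|_v\ge\kappa^{-1}R_v^{\mu}\quad(v\mid\infty),\qquad
|W_n|_v\ge|tM_n|_v\,R_v^{\mu}\quad(v\nmid\infty).
$$
\end{itemize}
\end{proposition}

\paragraph{Proof.}
For the second statement we use the rational function $u=B_n^t/A^s-1$. We will show that if the
asserted inequality fails, then the binomial series $(1+u)^{-1/t}$ converges on $\{|A|\ge R\}$
for some $R<R_v$. This contradicts the definition of $R_v$, since $A^\la=B_n(1+u)^{-1/t}$.

\smallskip
{\em Infinite places.} All implied constants depend only on $d$. By Crofton's formula, a real
algebraic curve of degree at most $2d$ has length $O(r)$ in a disc of radius $r$. For $R>R_v$
we have
\begin{equation}\label{eq:cauchy}
B_n(a)=\frac1{2\pi i}\oint_{|A|=R}\frac{A^\la\,dx}{x-a}.
\end{equation}
The part of the contour in the annulus $2^j\le|x-a|<2^{j+1}$ contributes $O(R^\la)$. For all but
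$O(1)$ values of $j$, no root $a'$ of $A$ satisfies $2^{j-1}\le|a'-a|\le2^{j+2}$. For such $j$,
the function $|A|$ is comparable on the annulus to $\Pi_j=\prod_{a'}\max(2^j,|a'-a|)$. Since
$\Pi_{j+1}\ge2\Pi_j$, the contour meets only $O(1)$ annuli. This proves statement 1.

Let now $|A(x_0)|>R_v$. Join $x_0$ to infinity by a lift of the ray $\{\tau A(x_0):\tau\ge1\}$.
The part of this path on which $2^jR_v\le|A|<2^{j+1}R_v$ lies within the distance
$(2^{j+1}R_v)^{1/d}$ of the roots of $A$, so its length is $O((2^jR_v)^{1/d})$. Integrating
\eqref{eq:W}, we get $g_n(x_0)-1=O(|W_n|R_v^{-\mu})$. If $|W_n|R_v^{-\mu}$ is small enough, then
$|u|=|g_n^t-1|\le1/2$ on $\{|A|\ge R_v\}$. By continuity, $|u|\le 3/4$ on $\{|A|\ge R\}$ for some
$R<R_v$.

\smallskip
{\em Finite places.} The set $\{|A|<R\}$ is a finite disjoint union of open discs
$D_i=\{|x-a_i|<r_i\}$. Let $|\cdot|_i$ be the Gauss norm with center $a_i$ and radius $r_i$.
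Then $|A|_i=R\ge r_i^d$.

Take $R>R_v$ and a point $z$ with $|A(z)|\le R_v$. The analogue of \eqref{eq:cauchy} is the
residue theorem \cite[Sect.~2.3]{FvdP}: the value $B_n(z)$ is the sum over $i$ of the coefficients
of $(x-a_i)^{-1}$ in the Laurent expansions of $A^\la/(x-z)$ along the boundaries of the $D_i$.
As $|x-z|_i\ge r_i$, each of these coefficients is at most $R^\la$ in absolute value. Letting
$R\to R_v$, we get $|B_n(z)|\le R_v^\la$. This contains statement 1.

Now take $R=R_v$. We have just shown that $|B_n|_i\le R^\la$. Since
$u'=-tB_n^{t-1}W_n/A^{s+1}$, it follows that $r_i|u'|_i\le|tW_n|R^{-\mu}$. The function $u$
vanishes at infinity, so $u=\sum u_i$, where
$$
u_i=\sum_{j\ge1}c_{ij}(x-a_i)^{-j}
$$
is the sum of the principal parts of $u$ in $D_i$. We have $|jc_{ij}|r_i^{-j}\le r_i|u'|_i$.
Further, $u_i$ has at most $ds=tn$ poles, counted with multiplicity. Hence the $c_{ij}$ satisfy
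a linear recurrence of order at most $tn$ whose characteristic roots are smaller than $r_i$ in
absolute value. The maximum of $|c_{ij}|r_i^{-j}$ is therefore attained for some $j\le tn$, and
$$
\max_j|c_{ij}|r_i^{-j}\le|tW_n|\,R^{-\mu}/|M_n| .
$$
If statement 2 fails, this maximum is less than $|t|^2$, and it remains so when the radii are
slightly decreased. Thus $\sup|u|<|t|^2$ on $\{|A|\ge R'\}$ for some $R'<R_v$. The binomial series
converges there, because $\bigl|\binom{-1/t}{j}\bigr|\le|t|^{-2j}$. \hfill$\Box$


\section{Finitely many polynomials}\label{sec:finite}

\begin{proposition}\label{prop:finite}
Up to equivalence, only finitely many polynomials $A$ of degree $d$, with coefficients in number
fields of degree at most $D$, possess an extremal integer.
\end{proposition}

\paragraph{Proof.}
Let $n$ be extremal for $A$. The product formula for the constant $W_n$, together with
Proposition~\ref{prop:local}, gives $\mu\,\cR(A)\le\log(\kappa tM_n)$. Since $\log M_n=O(tn)$ and
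$\mu\ge n/d$, the number $\cR(A)$ is bounded above in terms of $d$ alone.

Let $a_1,\ldots,a_d$ be the roots of $A$, and put $b_{ij}=B_{k+jd}(a_i)$ for $j\ge0$. As
$\deg B_k=k<d$, we may suppose that $b_{10}\ne0$. After rescaling $x$ and enlarging $K$, we may
even suppose that $b_{10}=1$ and that all $a_i$ lie in $K$, the degree of $K$ being still bounded.
Put $\kappa_v=\kappa$ at infinite places and $\kappa_v=1$ at finite ones. By
Proposition~\ref{prop:local},
$$
1\le\kappa_vR_v^{1/t},\qquad |b_{ij}|_v\le\bigl(\kappa_vR_v^{1/t}\bigr)^{1+jt}.
$$
So the logarithmic height of $b_{ij}$ is at most $(1+jt)(\log\kappa+\cR(A)/t)$. By Northcott's
theorem, each $b_{ij}$ can take only finitely many values.

The $b_{ij}$ are polynomials in ${\bf a}=(a_1,\ldots,a_d)$, and the ideal generated by all the
differences $b_{ij}({\bf a})-b_{ij}({\bf a}')$ is generated by finitely many of them. Hence there
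are only finitely many possibilities for the whole array $(b_{ij})$. We will show that this array
determines the critical values of $A$. This suffices, since there are finitely many classes of
polynomials with a given degree and given critical values.

Expand $A^{1/t}=\sum_{j\ge0}c_j(x)A^{-j}$ with $\deg c_j<d$. Then
$B_{k+jd}=\sum_{i\le j}c_iA^{j-i}$, so $c_j(a_i)=b_{ij}$. Thus the array determines the functions
$\Gamma(a_i,y)$, where
$$
\Gamma(x,y)=\sum_{j\ge0}c_j(x)y^{-j}.
$$
This series converges for large $y$. Number the roots $x_l(y)$ of $A(x)=y$ by $l\in\Z/d$ in such
a way that $x_l\sim e^{2\pi il/d}y^{1/d}$. Then $\Gamma(x,y)$ is the polynomial in $x$ of degree
less than $d$ which takes the value $e^{2\pi il/t}y^{1/t}$ at $x_l(y)$. In particular, it continues
analytically along every path avoiding zero and the critical values.

Let $G$ be the monodromy group of $A$. Write $l\sim l'$ if $\pi(l)\equiv\pi(l')\pmod t$ for all
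$\pi\in G$. This equivalence relation is invariant under $G$, and $G$ contains the cycle
$l\mapsto l+1$. So the relation is congruence modulo some $d_1$, with $t\mid d_1\mid d$. The
system of blocks gives a decomposition $A=A_1\circ A_2$ into monic polynomials with
$\deg A_1=d_1$. The polynomials $B_n$ and $A$ are then both polynomials in $A_2$, so that $A_2'$
divides $W_n$. As $n$ is extremal, we conclude that $d_1=d$.

Let $y_0$ be a critical value; it is non-zero since $A$ is squarefree. Along some path ending at
$y_0$, two branches $x_l$ and $x_{l'}$ merge. Since $l\not\sim l'$, we may precede this path with
a loop so that the two merging branches start with indices incongruent modulo $t$. The values of
$\Gamma$ at the merging points then have distinct limits, so the coefficients of $\Gamma$ are
unbounded. Thus the critical values are exactly the points $y_0\ne0$ near which some continuation
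of some $\Gamma(a_i,y)$ is unbounded. \hfill$\Box$


\section{Infinitely many exponents}\label{sec:periodic}

In this section $A$ and $K$ are fixed, and implied constants may depend on them.

\begin{proposition}\label{prop:periodic}
If infinitely many integers are extremal for $A$, then $\om(n)$ is periodic for large $n$.
In particular, the extremal integers contain an infinite arithmetic progression.
\end{proposition}

We encode $\om$ by the step function
$$
F(x)=\#\{\,n\ \mbox{admissible}:\ n\le x<n+\om(n)\,\},
$$
which is bounded, vanishes for $x<1$, and jumps only at integers. With $\Lambda$ denoting the
von Mangoldt function, put
$$
\Psi(x)=\sum_q\Lambda(q)F(x/q),\qquad I=\int_1^\infty F(x)\,\frac{dx}{x^2}.
$$
Sums of this kind go back to the work of Chebyshev and Landau on ratios of factorials. We will
show that $\Psi(x)$ exceeds $Ix$ by at most $O(\log x)$. Because of the zeros of the zeta function,
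such a bound imposes a strong restriction on $F$.

\subsection{Congruences}

Call a prime $p$ {\em good}\/ if it does not divide $d$, is unramified in $K$, and $A$ is integral
with squarefree reduction at all places above $p$. All but finitely many primes are good. For a
power $q$ of a good prime, define the integer $n_q$ by
$$
n=d\ell+qn_q,\qquad 0\le\ell<q .
$$
If $n$ is admissible, then $n_q$ is non-zero, and is admissible when it is positive. If
$n\le N<n+d$, then $n_q\le N/q<n_q+d$. Also, $(n_p)_q=n_{pq}$.

The proof of the next lemma compares two liftings of Frobenius, in the manner of
Dwork~\cite{Dwork}.

\begin{lemma}\label{lem:frob}
Let $v$ lie above a good prime $p$, and let $n$ be admissible.
\begin{itemize}
\item[\rm 1.] Let $N$ be an integer with $n\le N<n+d$. Let $b$ be the number of
$q\in\{p,p^2,\ldots\}$ such that $n_q>0$ and $N/q<n_q+\om(n_q)$. Then, in $K_v$,
\begin{equation}\label{eq:cong}
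W_n\equiv0\quad\mbox{and}\quad g_n\equiv1+O(x^{-N-1})\pmod{p^b}.
\end{equation}
\item[\rm 2.] If $W_n\equiv0\pmod p$, then $n_p>0$ and $n/p<n_p+\bar\om(n_p)$, where $\bar\om$
is the function $\om$ computed for the reduction of $A$ at $v$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
Write $n'=n_p$, $\la'=n'/d$ and $\la=\ell+p\la'$ with $0\le\ell<p$. Let $\cO$ be the ring of
integers of $K_v$, and let $\sigma$ be its Frobenius automorphism.

1. We use induction on $n$. If $n'<0$, then $b=0$. Otherwise put $N'=\lfloor N/p\rfloor$, and let
$b'$ be the number attached to $(n',N')$. Then $b=b'+1$ if $N'<n'+\om(n')$, and $b=b'$ if not.

Let $\cal S$ be the $A$-adic completion of $\cO[x]$, and let $\cal L$ be the $p$-adic completion
of ${\cal S}[1/A]$. Since $A^\sigma(x^p)\equiv A^p\pmod p$, the expression
$$
\Theta(X)=B_{n'}^\sigma(X)\,\bigl(A^\sigma(X)/A(x)^p\bigr)^{-\la'}
$$
is a power series in $X-x^p$ over $\cal L$. Its derivative is a multiple of $W_{n'}^\sigma(X)$,
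and so is divisible by $p^{b'}$. As $p^i/i\in p\Z_p$ for $i\ge1$, we get
$$
\Theta(X)\equiv\Theta(x^p)\pmod{p^{b'+1}}\qquad\mbox{for all }X\in x^p+p{\cal S}.
$$
The element $A'$ is a unit of $\cal S$. By Hensel's lemma, one such $X$ satisfies
$A^\sigma(X)=A^p$, and for this $X$ we have $\Theta(X)\in\cal S$. Now, modulo $p^{b'+1}$, the
element $\Theta(x^p)$ is a polynomial divided by a power of $A$. We have just seen that it lies in
${\cal S}/p^{b'+1}$, so it is a polynomial. Expanding at infinity, we conclude that
\begin{equation}\label{eq:poly}
A^\ell\,\Theta(x^p)=A^\la\,g_{n'}^\sigma(x^p)\quad\mbox{is a polynomial modulo }p^{b'+1}.
\end{equation}

Next, $g_{n'}\equiv1+O(x^{-N'-1})$ modulo $p^b$. If $b=b'$, this is the induction hypothesis; if
$b=b'+1$, it is even an equality. Since $p(N'+1)\ge N+1$, we get
$g_{n'}^\sigma(x^p)\equiv1+O(x^{-N-1})$ modulo $p^b$. As $N\ge n$, the polynomial \eqref{eq:poly}
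must be congruent to $B_n$. Therefore $g_n\equiv g_{n'}^\sigma(x^p)\pmod{p^b}$. The derivative of
the right-hand side is divisible by $p^{b'+1}$, and \eqref{eq:cong} follows from \eqref{eq:W}.

2. Work over the residue field. The hypothesis says that $(B_n/A^\ell)'=0$, so $B_n=A^\ell E^p$
for a rational function $E$. Since $A$ is squarefree and $\ell<p$, the function $E$ is a
polynomial. Its degree is $n'$, whence $n'>0$. Finally,
$$
A^\ell\,(A^{\la'}-E)^p=A^\la-B_n=O(1/x).
$$
Thus $E=B_{n'}$ and $d\ell<p\,\bar\om(n')$, which is the required inequality. \hfill$\Box$

\subsection{A one-sided inequality}

\begin{lemma}\label{lem:onesided}
If infinitely many integers are extremal, then $\Psi(x)\le Ix+O(\log x)$ for $x\ge2$.
\end{lemma}

\paragraph{Proof.}
Call a place good if it lies above a good prime. Let $\|W_n\|_v$ be the largest absolute value of
a coefficient of $W_n$, and put
$$
\cC(n)=-\sum_{v\ {\rm good}}m_v\log\|W_n\|_v .
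$$
At each root $a$ of $A$ we have $W_n(a)=\la A'(a)B_n(a)$, and $\deg W_n<d$. Hence
Proposition~\ref{prop:local} gives $\|W_n\|_v=O(nR_v^\la)$ at each of the finitely many other
places. For extremal $n$ it also gives $|W_n|_v\gg R_v^\la/n$ there. Applying the product formula
to a non-zero coefficient of $W_n$, we obtain
\begin{equation}\label{eq:content}
\cC(n)\le\cR(A)\,n/d+O(\log 2n),\qquad\mbox{with equality for extremal }n .
\end{equation}

Let $N\ge d$ be an integer and $q$ a power of a good prime. The map $n\mapsto n_q$ sends the
$\varphi(t)$ admissible integers in $(N-d,N]$ bijectively onto the elements of the admissible
classes in $(N/q-d,N/q]$. Hence the condition in Lemma~\ref{lem:frob}(1) holds for exactly
$F(N/q)$ of them. The primes which are not good contribute $O(\log N)$ to $\Psi(N)$. Therefore
\begin{equation}\label{eq:upper}
\Psi(N)\le\sum_{N-d<n\le N}\cC(n)+O(\log N)\le\frac{\varphi(t)\cR(A)}{d}\,N+O(\log N),
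\end{equation}
the sum being over admissible $n$.

Now fix $\delta>0$, and let $n$ tend to infinity through extremal values. At a good place,
Proposition~\ref{prop:local} gives $|W_n|_v\ge|M_n|_v\ge1/(tn)$. So the primes $p\le\delta n$
contribute at most $(\delta+o(1))n$ to $\cC(n)$.

For $p>\delta n$ we have $|M_n|_v\ge1/p$, so such a prime contributes at most $\log p$. Suppose
that its contribution is not zero. By Lemma~\ref{lem:frob}(2), we have $0<n_p<1/\delta$. Since
$n_p$ is bounded and $p$ is large, $\bar\om(n_p)=\om(n_p)$. Thus, for some admissible $n'<1/\delta$,
$$
\frac{n}{n'+\om(n')}<p\le\frac{n}{n'},\qquad pn'\equiv n\pmod d .
$$
The congruence selects one invertible class modulo $t$. By the prime number theorem for
progressions,
$$
\limsup\frac{\cC(n)}{n}\le\delta+\frac1{\varphi(t)}\sum_{n'}
\left(\frac1{n'}-\frac1{n'+\om(n')}\right)=\delta+\frac{I}{\varphi(t)} .
$$
Since $\delta$ is arbitrary, the equality in \eqref{eq:content} yields $\varphi(t)\cR(A)/d\le I$.
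It remains to substitute this into \eqref{eq:upper} and to note that
$\Psi(x)=\Psi(\lfloor x\rfloor)$. \hfill$\Box$

\subsection{Periodicity outside a sparse set}

Call a set of non-negative integers {\em sparse}\/ if, for some $\theta\in(0,1)$, it has
$O(X^{1-\theta})$ elements up to $X$.

\begin{lemma}\label{lem:sparse}
Let $\sum a_nz^n$ be algebraic over $\overline\Q(z)$. Then there is an $L$ such that on each class
modulo $L$ either $a_n=0$ for all large $n$, or the set of $n$ with $a_n=0$ is sparse.
\end{lemma}

\paragraph{Proof.}
Consider the finitely many singular points in $\C^*$ of the branches of the function. Choose $L$
divisible by the order of every root of unity which is a ratio of two of them. The series
$\sum_ja_{r+jL}w^j$ is algebraic, and no ratio of two distinct singular points of it in $\C^*$ is a
root of unity. Suppose that this series is not a polynomial. Singularity analysis
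\cite[Theorem~VII.8]{FS} gives
$$
a_{r+jL}=\varrho^{-j}j^{\,\eta}\Bigl(\sum_ic_i\alpha_i^j+O(j^{-\eps})\Bigr),\qquad\eps>0.
$$
Here the sum is non-empty, $c_i\ne0$, and the $\alpha_i$ are algebraic numbers of modulus one,
no two of which differ by a root of unity.

After passing to subprogressions, we may suppose that the $\alpha_i$ generate a free abelian
group, with a basis $\beta_1,\ldots,\beta_m$. The sum is then $P(\beta_1^j,\ldots,\beta_m^j)$ for a
non-zero Laurent polynomial $P$. The case $m=0$ is trivial. By Baker's theorem \cite[Ch.~3]{Baker},
$$
|\beta_1^{h_1}\cdots\beta_m^{h_m}-1|\ge(2\max|h_i|)^{-C}\qquad(0\ne h\in\Z^m).
$$
The Erd\H os--Tur\'an--Koksma inequality \cite[Ch.~2]{KN} then shows that the points
$(\beta_1^j,\ldots,\beta_m^j)$, $j\le X$, have discrepancy $O(X^{-\theta_1})$ in the torus, for
some $\theta_1>0$.

Cut the torus into cubes of side $\delta\asymp X^{-\theta_2}$, where
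$0<\theta_2<\min(\eps,\theta_1/m)$. If $X/2<j\le X$ and $a_{r+jL}=0$, then the $j$-th point lies
in a cube on which $P=O(\delta)$. As $P\ne0$, these cubes have total measure $O(\delta^{\theta_3})$
for some $\theta_3>0$. So the number of such $j$ is
$O(X\delta^{\theta_3}+\delta^{-m}X^{1-\theta_1})$. Summing over dyadic intervals proves the lemma.
\hfill$\Box$

\bigskip

Let $x=\psi(H)$ be the series inverse to $H=A(x)^{1/d}$. By Lagrange inversion, the coefficient of
$x^{-i}$ in $H^n$ is $-n/i$ times the coefficient of $H^{-n}$ in $\psi^i$. Apply
Lemma~\ref{lem:sparse} to $\psi,\psi^2,\ldots,\psi^{d-1}$, with a common modulus $L$ divisible by
$d$. For $n$ in an admissible class, let $\om_0(n)$ be the least $i$ for which these coefficients
are not eventually zero on the class of $n$ modulo $L$. Then $\om_0$ is periodic, and
\begin{equation}\label{eq:omega0}
\om(n)\ge\om_0(n)\ \mbox{ for large }n,\qquad\mbox{with equality outside a sparse set.}
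\end{equation}
Define $F_0$ in the same way as $F$, using $\om_0$ and all integers in the admissible classes.
It has period $L$, and it agrees with $F$ on $[M,M+1)$ for all $M\ge0$ outside a sparse set $S$.

\subsection{Removing the sparse set}

We use Weil's explicit formula in the form given in \cite[Sect.~V]{Bombieri}, with $x$ replaced by
$1/x$. Let $h$ be a smooth function on $(0,\infty)$ which vanishes near zero, and such that $h(x)$
and $xh'(x)$ are $O(x^{-\theta})$ for some $\theta>0$. Put $\hat h(z)=\int_0^\infty h(x)x^{-z-1}dx$.
Then
\begin{eqnarray}
\hat h(0)+\hat h(1)-\sum_\rho\hat h(\rho) & = &
\sum_q\Lambda(q)\Bigl(h(1/q)+\frac{h(q)}{q}\Bigr)+(\log4\pi+\gamma)\,h(1) \nonumber\\
& & +\int_1^\infty\Bigl(h(1/x)+\frac{h(x)}x-\frac{2h(1)}x\Bigr)\frac{dx}{x-x^{-1}},\qquad
\label{eq:weil}
\end{eqnarray}
where $\rho$ runs over the non-trivial zeros of $\zeta$ and $\gamma$ is Euler's constant.

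\begin{lemma}\label{lem:weil}
If $\Psi(x)\le Ix+O(\log x)$, then $F=F_0$ on $(0,\infty)$.
\end{lemma}

\paragraph{Proof.}
The function $\Phi(z)=\int_1^\infty F(x)x^{-z-1}dx$ is holomorphic for ${\rm Re}\,z>0$. Choose $C$
so that $Ix+C\log x+C-\Psi(x)\ge0$ for $x\ge1$. For ${\rm Re}\,z>1$,
$$
\int_1^\infty\bigl(Ix+C\log x+C-\Psi(x)\bigr)x^{-z-1}dx=
\frac I{z-1}+\frac C{z^2}+\frac Cz+\frac{\zeta'(z)}{\zeta(z)}\,\Phi(z).
$$
Since $\Phi(1)=I$, the right-hand side is regular at every real $z>0$. By Landau's theorem
\cite[Lemma~15.1]{MV}, an integral of this kind with a non-negative integrand is singular at its
abscissa of convergence. Hence it converges for ${\rm Re}\,z>0$, and therefore $\Phi(\rho)=0$ for
every non-trivial zero $\rho$.

Write $f(N)=F(N)-F(N-1)$ and $f_0(N)=F_0(N)-F_0(N-1)$. Fix an integer $N\ge1$ and a smooth odd
function $\chi$, supported in $[-1,1]$, with $\int_0^1\chi=1$. For a large parameter $U$ put
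$$
h(x)=\int F(Nxe^{u/U})\,\chi(u)\,du=h_0(x)+h_1(x),
$$
where $h_0$ and $h_1$ come from $F_0$ and $F-F_0$ respectively. Implied constants will not depend
on $U$ unless this is indicated.

The function $F_0$ minus its mean has a bounded primitive, and $\int\chi=0$. Integration by parts
gives $h_0(x)=O(U/x)$. Since $S$ is sparse, $h_1(x)=O_U(x^{-\theta})$. The same arguments apply to
$xh'(x)$, so \eqref{eq:weil} holds for $h$. For ${\rm Re}\,z>0$ we have
$$
\hat h(z)=N^z\,\Phi(z)\int\chi(u)e^{uz/U}du .
$$
Thus $\hat h(\rho)=0$ and $\hat h(1)=O(1)$. For real $z\to0$ we have $\Phi(z)=O(1/z)$ while the
last integral is $O(z)$, so $\hat h(0)=O(1)$ too.

Consider the right-hand side of \eqref{eq:weil}. The function $h$ is uniformly bounded and vanishes
for $x<1/(2N)$, so $\sum\Lambda(q)h(1/q)=O(1)$. For large $U$ we have $h(1)=f(N)$, and
$h(x)=h(1/x)=0$ when $e^{1/U}\le x\le1+1/(3N)$. This interval contributes $-f(N)\log U+O(1)$ to the
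integral. Larger $x$ contribute $O(1)$. So does the interval $[1,e^{1/U}]$, because $h'=O(U)$
near~1. We arrive at
\begin{equation}\label{eq:jump}
\sum_q\frac{\Lambda(q)}q\,h(q)=f(N)\log U+O(1).
\end{equation}

Let us now evaluate this sum directly. An element $M\in S$ affects $h_1(q)$ for $O(1+M/U)$ integers
$q$, all comparable to $M+1$. It changes each of these values by $O(\min(1,U/(M+1)))$. Hence $h_1$
contributes
$$
O\Bigl(\sum_{M\in S}\frac{\log(M+2)}{M+1}\Bigr)=O(1).
$$
The terms of $h_0$ with $q>U/(2N)$ also contribute $O(1)$, since $h_0(q)=O(U/q)$. For
$q\le U/(2N)$ we have $h_0(q)=f_0(Nq)$. Applying Mertens' theorem for progressions, and letting
$U\to\infty$ in \eqref{eq:jump}, we get
$$
f(N)=\frac1{\varphi(L)}\sum_{a\in(\Z/L)^*}f_0(aN).
$$
So $f$ has period $L$. It agrees with $f_0$ outside a sparse set, and hence for all $N\ge1$. Then
$F-F_0$ is constant, and the constant is zero. \hfill$\Box$

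\paragraph{Proof of Proposition~\ref{prop:periodic}.}
By Lemmas \ref{lem:onesided} and \ref{lem:weil}, we have $F=F_0$. In view of the inequality in
\eqref{eq:omega0}, this implies that $\om(n)=\om_0(n)$ for all large $n$. \hfill$\Box$


\section{Progressions of exponents}\label{sec:progression}

\begin{proposition}\label{prop:progression}
If the extremal integers for $A$ contain an infinite arithmetic progression, then $A$ is
equivalent to $x^d-1$, $x^d-x$ or $T_d$.
\end{proposition}

We may suppose that the difference of the progression is $L=dM$ for an integer $M$. As above, let
$$
\psi(H)=H+\sum_{m\ge0}a_mH^{-m},\qquad A(\psi(H))=H^d .
$$

\subsection{Gaps in the inverse series}

\begin{lemma}\label{lem:gaps}
All critical values of $A$ have the same $M$-th power. For each $j\ge0$, there is at most one $m$
with $jd<m<(j+1)d$ and $a_m\ne0$.
\end{lemma}

\paragraph{Proof.}
Let $\tau$ run over a ray from the origin in the right half-plane. Choose this ray so that, for
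$\tau\ne0$, multiplication by $e^\tau$ never takes a critical value to a critical value. Let $c$ be
a critical point and $y_c=A(c)$. Take two distinct continuous solutions $x(\tau),\tilde x(\tau)$ of
$A(x)=y_ce^\tau$ starting at $c$, and put $\Delta=x-\tilde x$. Along either solution,
$$
d\bigl(B_n(x)e^{-\la\tau}\bigr)=-W_n\,y_c^{-1}e^{-(\la+1)\tau}dx .
$$
As $\tau\to\infty$, the expressions $x^ke^{-\tau/t}$ and $\tilde x^ke^{-\tau/t}$ tend to $t$-th
roots $\xi,\tilde\xi$ of $y_c$. Integrating and subtracting, we get, for extremal $n$,
\begin{equation}\label{eq:laplace}
W_n\int_0^\infty e^{-(\la+1)\tau}d\Delta(\tau)=y_c\,(\tilde\xi^{\,s}-\xi^s).
\end{equation}

Let $\Delta=\sum_{r>0}\delta_r\tau^r$ be the Puiseux expansion at zero. By Watson's lemma, the
integral has the non-zero asymptotic expansion $\sum\delta_r\Gamma(r+1)(\la+1)^{-r}$. When $n$
increases by $L$, the right-hand side of \eqref{eq:laplace} is multiplied by $y_c^M$. Hence
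$W_{n+L}/W_n\to y_c^M$ along the progression, and $Y_0=y_c^M$ does not depend on $c$. It follows
that the integrals attached to any two choices of $(c,x,\tilde x)$ are proportional along the
progression. Comparing their expansions, we see that {\em all the functions $\Delta$ are proportional}.

The finite critical values of the polynomial $A^M$ belong to $\{0,Y_0\}$. Let $V$ be the complex
span of the branches of its inverse. The monodromy group is finite, so it acts on $V$ unitarily for
some Hermitian product. Choose loops around $0$ and $Y_0$ giving operators $\sigma_0,\sigma_1$ such
that $\sigma=\sigma_0\sigma_1$ corresponds to a large circle. These operators have three properties:
\begin{itemize}
\item $\sigma_0^M=1$, since $A$ is squarefree;
\item $\sigma_1-1$ has rank at most one, since its image is spanned by the functions $\Delta$;
\item if $a_m\ne0$, then $e^{-2\pi im/L}$ is an eigenvalue of $\sigma$, since $\psi\in V$ and
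      $\sigma$ acts by $H\mapsto e^{2\pi i/L}H$.
\end{itemize}

We finish with the interlacing argument familiar from hypergeometric groups \cite{BH}. Suppose that
two indices between $jd$ and $(j+1)d$ have $a_m\ne0$. They give two distinct eigenvalues of $\sigma$
on an open arc between consecutive $M$-th roots of unity. Let $\eta$ be the midpoint of this arc.
The span of two corresponding eigenvectors contains a unit vector $w$ fixed by $\sigma_1$. Then
$$
\cos(\pi/M)<{\rm Re}\,\langle\eta^{-1}\sigma w,w\rangle=
{\rm Re}\,\langle\eta^{-1}\sigma_0w,w\rangle\le\cos(\pi/M),
$$
which is absurd. \hfill$\Box$

\subsection{Calculation of the polynomial}

\paragraph{Proof of Proposition~\ref{prop:progression}.}
Translate $x$ so that $a_0=0$. The coefficients $a_1,\ldots,a_{d-1}$ cannot all vanish, for then
$A=x^d$. By Lemma~\ref{lem:gaps}, exactly one of them is non-zero. After rescaling,
$$
\psi(H)=\psi_0(H)+O(H^{-d}),\qquad\psi_0(H)=H+H^{1-J},\qquad2\le J\le d .
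$$
Hence $A(\psi_0(w))=w^d+O(1/w)$. This means that $A$ is the polynomial part of $w^d$, where
$x=\psi_0(w)$. Lagrange inversion gives
$$
w^d=x^d-\sum_{i\ge1}c_i\,x^{d-iJ},\qquad c_i=\frac di\binom{iJ-d-1}{i-1}.
$$
Write $d=qJ+r$ with $0\le r<J$. Then $x^r$ divides $A$, so $r\le1$. If $q=1$, we get $A=x^d-d$ or
$A=x^d-dx$. If $J=2$, we get $A=T_d$. It remains to exclude the case $q\ge2$, $J\ge3$.

For $(d,J)=(7,3)$ we have $A=x^7-7x^4+7x$. Its critical points satisfy $x^3=2\pm\sqrt3$, and at
these points $A(x)=\mp3\sqrt3\,x$. The critical values do not all have the same modulus, contrary
to Lemma~\ref{lem:gaps}. From now on, $(d,J)\ne(7,3)$.

The first index $i>q$ with $c_i\ne0$ is $i=\lceil d/(J-1)\rceil\ge q+1\ge3$. Put
$$
j=iJ-d,\qquad e=j-i,\qquad\mbox{so that}\quad0\le e\le J-2 .
$$
Our assumptions give $q+r\le(q-1)(J-1)$. Hence $i\le2q-1$, and so $j+J\le d$. We have
$$
A(\psi_0(H))=H^d+E(H),\qquad E=c_iH^{-j}+(c_{i+1}-jc_i)H^{-j-J}+\ldots
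$$
Solving $A(\psi)=H^d$ by Taylor's formula, we find
$$
\psi-\psi_0=-\frac1d\,H^{1-d}\,\psi_0'(H)\,E(H)\,\bigl(1+O(H^{-d})\bigr).
$$
Since $J<d$, it follows that
$$
a_{d-1+j}=-\frac{c_i}d\ne0,\qquad a_{d-1+j+J}=-\frac{c_{i+1}-(j+J-1)c_i}{d}.
$$
Both indices lie strictly between $d$ and $2d$. By Lemma~\ref{lem:gaps}, the second coefficient
vanishes, that is,
\begin{equation}\label{eq:ratio}
1=\frac{c_{i+1}}{(j+J-1)c_i}=\frac1{i+1}\prod_{h=1}^{i-1}\Bigl(1+\frac{J-1}{e+h}\Bigr).
\end{equation}
The $h$-th factor is at least $1+2/(h+1)$, so the right-hand side is at least $(i+2)/6$. This rules
out $i\ge5$. For $i=4$, equality requires $J=3$ and $e=1$, which is the excluded case $d=7$. For
$i=3$ we have $q=2$ and $e=J-3-r$. The first factor in \eqref{eq:ratio} then exceeds 2 and the
second is at least 2, so \eqref{eq:ratio} fails again. \hfill$\Box$


\section{The complete list, and what is left open}\label{sec:end}

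\paragraph{Proof of Theorem~\ref{th:main}.}
By Lemma~\ref{lem:criterion}, a Davenport pair amounts to a polynomial $A$ together with an extremal
integer, and equivalent polynomials have the same extremal integers. By
Proposition~\ref{prop:finite}, the pairs defined over fields of degree at most $D$ involve only
finitely many classes of polynomials $A$. By Propositions \ref{prop:periodic} and
\ref{prop:progression}, each of these classes, other than those of $x^d-1$, $x^d-x$ and $T_d$, has
finitely many extremal integers. Take $s_0$ larger than all of them. The extremal integers of the
three remaining polynomials are given by Proposition~\ref{prop:three}. \hfill$\Box$

\begin{example}
Let $t=k=2$. For large odd $s$, there are polynomials $A,B\in\Q[x]$ forming a Davenport pair with
$\deg A=4$ and $\deg(A^s-B^2)=2s-3$ if and only if $3$ divides $s$. In that case $A$ is equivalent
to $x^4-x$. The unitree $O$ of \cite{PZ2}, for which $s=5$, is one of the finitely many exceptions.
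\end{example}

One would like to know all Davenport pairs over $\Q$, for all types at once. We fall short of this
in two respects. First, we have not made $s_0$ explicit; Theorem~\ref{th:series} shows only that
$s_0>3t+1$ when $k=1$ and $t\ge3$ is odd. Second, the degree of $A$ is fixed throughout the proof.
In particular, we do not decide whether pairs of type $(3,2,k)$ exist over $\Q$ for $k\ge6$.


\end{document}
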